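\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\mc}{{\mathbb C}}
\newcommand{\mr}{{\mathbb R}}
\newcommand{\A}{{\alpha}}
\newcommand{\B}{{\beta}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\large\bf An Elementary Proof of the $B$-submodule Criterion\\
for Smooth Schubert Varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
{\footnotesize\noindent{\bf Abstract.}
Let $G$ be a complex semisimple group with no factor of type $G_2$, and let
$T\subset B$ be a maximal torus and a Borel subgroup. Carrell's theorem says
that a Schubert variety in $G/B$ is smooth exactly when its Poincar\'e
polynomial is palindromic and the tangent lines to its $T$-curves at the
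identity span a $B$-submodule of $\fg/\fb$. We prove this uniformly, using only
textbook facts about root systems, the Bruhat decomposition and graded rings.
A comparison of two Hilbert series carries smoothness down a reduced word,
unless a certain square of type $B_2$ in the Bruhat graph lacks its top vertex.
A combinatorial argument shows that if such a square occurs anywhere, then one
occurs at the identity, where $B$-stability rules it out. Peterson's criterion
for simply laced groups is proved along the way.\par}

\section{Introduction}

By Poincar\'e duality, a smooth Schubert variety in $G/B$ has a palindromic
Poincar\'e polynomial. Carrell and Peterson \cite{CP} showed that this
symmetry characterizes rational smoothness, and Peterson showed that it
characterizes smoothness when $G$ is simply laced (see \cite{CK}).
Carrell \cite{C} found the extra condition needed in types $B$, $C$ and $F_4$:
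the span of the tangent lines to the $T$-curves at the identity must be
$B$-stable. His criterion appears again in the recent classification of
tangent spaces of smooth Schubert varieties by Hong, Lee and Lee \cite{HLL}.

The proof in \cite{C} combines several substantial theorems. These include
Peterson's theorem, results on tangent spaces and tangent cones
\cite{SPAN,POLO}, Billey's pattern criterion in type $B$ \cite{BILLEY}, and
the Billey--Postnikov criterion \cite{BP}, which rests on computer
calculations in the exceptional types. The proof in this note uses none of
them, nor any other smoothness criterion for Schubert varieties. It also
avoids normality, the Cohen--Macaulay property and purity of the branch locus,
which are the tools of \cite{CK}.

Several of the ideas have earlier sources. Carrying smoothness down a
$T$-curve goes back to Peterson and to Carrell and Kuttler \cite{CK}. The work
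closest to ours is \cite{CK2}, where smoothness is tested at each vertex of a
descending path in the Bruhat graph. Our broken pairs are a variant of the
orthogonal $B_2$-pairs of that paper and of Hultman's broken rhombi \cite{H},
and Theorem \ref{descent} is akin to \cite[Theorem 1.6]{CK2}.
Lemma \ref{regular} is from \cite{CP}, and Lemma \ref{cosets} and its proof are
from \cite[Section 5]{H}; both short arguments are included. Dyer \cite{D2}
used rank two subgroups and equivariant multiplicities to reprove Peterson's
theorem (see the account in \cite{JW}), and Knutson \cite{KN} studied open
subsets of Schubert varieties by flat degenerations, one simple reflection at
a time. The contributions of this note are the Hilbert series proof of
Theorem \ref{descent} and the direct reduction to the identity in
Theorem \ref{identity}.

\section{Preliminary Remarks}

Let $G$ be a semisimple group over $\mc$ with no factor of type $G_2$. Fix a
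maximal torus and a Borel subgroup $T\subset B$, with roots
$\Phi=\Phi^+\cup\Phi^-$, root subgroups $U_\A$, Weyl group $W$ and reflections
$r_\A$. The roots of $B$ are the positive ones. We identify $x\in W$ with
$xB\in G/B$. An \emph{inversion} of $x$ is a root $\A>0$ with $x^{-1}\A<0$, or
equivalently with $r_\A x<x$ in the Bruhat order. There are $\ell(x)$ of them.

A root is \emph{long} if it has maximal length in its irreducible component,
and \emph{short} otherwise. We scale the invariant inner product so that
$(\A,\A)=2$ for long $\A$. For such $\A$, the product $(\A,\B)$ is an integer
for every root $\B$, and it is $0$ or $\pm1$ if $\B\ne\pm\A$.

Fix $w\in W$, and put $X=X(w)=\overline{BwB/B}$ and $d=\ell(w)=\dim X$. The
Poincar\'e polynomial of $X$ is $P_w(q)=\sum_{x\le w}q^{\ell(x)}$. The
\emph{Bruhat graph} $\Gamma$ has vertices $x\le w$, and an edge with root
$\A>0$ joins $x$ and $r_\A x$ whenever both are vertices. The edges at $x$
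correspond bijectively to the elements of
$$\Phi_x=\{\delta\in x\Phi^-\mid r_\delta x\le w\}.$$
For any ordering of the factors, $\prod_{\delta\in x\Phi^-}U_\delta\cdot x$ is
an open neighborhood of $x$ in $G/B$. It is an affine space with coordinates
$z_\delta$, on which $T$ acts linearly with the weights $\delta$. For
$x\le w$, the axis $U_\delta x$ lies in $X$ if and only if $\delta\in\Phi_x$.
Indeed, its closure is a projective line through $x$ and $r_\delta x$, and this
line lies in the Schubert variety of the larger of the two.

Let $W'\subset W$ be generated by reflections, with root system $\Psi$ and
positive roots $\Psi\cap\Phi^+$. Since $\Psi\cap x\Phi^+$ is a positive system
of $\Psi$, each coset $W'x$ has exactly one element $x_0$ with no inversion in
$\Psi$. We call it the \emph{bottom} of the coset. For $v\in W'$ and
$\A\in\Psi$, the roots $v^{-1}\A$ and $(vx_0)^{-1}\A$ have the same sign.
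Hence $v\mapsto vx_0$ preserves the direction of each edge, and is order
preserving for the Bruhat orders of $W'$ and $W$ (cf.\ \cite{D1}). The
\emph{level} of $vx_0$ is the length of $v$ in $W'$.

A \emph{plane} will mean a two-dimensional real space $P$ spanned by roots.
The root system $\Phi\cap P$ has type $A_1\times A_1$, $A_2$ or $B_2$, and its
Weyl group $W_P$ is dihedral. For $x\le w$, let $\Gamma_P(x)$ be the subgraph
of $\Gamma$ induced on the vertices in $W_Px$. Two of its vertices are adjacent
exactly when their levels have opposite parity. So if $m$ is the highest level
that occurs, $\Gamma_P(x)$ consists of all elements of $W_Px$ of level less
than $m$, together with one or two of level $m$.

\section{Statements of Results}

Write $\Phi(w)=\Phi_e=\{\A<0\mid r_\A\le w\}$, and let $\cH(w)$ be its convex
hull. The $T$-curves through $e$ are the closures of the axes, so the tangent
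lines to those in $X$ span
$$TE(X)=\bigoplus_{\A\in\Phi(w)}\fg_\A\subset\fg/\fb .$$
Let $\Theta(w)\subset T_e(X)$ be the span of the reduced tangent cone of $X$ at
$e$. Here is Carrell's theorem, in all three of the forms given in \cite{C}.

\begin{theorem}\label{main}
If $G$ has no factor of type $G_2$, the following are equivalent.
\begin{enumerate}
\item[(i)] $X(w)$ is smooth.
\item[(ii)] $P_w$ is palindromic and $\dim\Theta(w)=\ell(w)$.
\item[(iii)] $P_w$ is palindromic and $TE(X(w))$ is a $B$-submodule of
$\fg/\fb$.
\item[(iv)] $P_w$ is palindromic and $\Phi(w)=\cH(w)\cap\Phi^-$.
\end{enumerate}
\end{theorem}

The proof turns on one configuration. Let $\B,\gamma$ be the two positive long
roots in a plane of type $B_2$. They are orthogonal, so their reflections
commute. Call $\{\B,\gamma\}$ a \emph{broken pair at} $x$ if
$$x\le w,\qquad r_\B x\le w,\qquad r_\gamma x\le w,\qquad
r_\B r_\gamma x\not\le w .$$
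Neither root is then an inversion of $x$. For instance, if $\B$ were one, it
would also be an inversion of $r_\gamma x$, giving
$r_\B r_\gamma x<r_\gamma x\le w$.

\begin{theorem}\label{descent}
If $P_w$ is palindromic and no vertex of $\Gamma$ has a broken pair, then
$X(w)$ is smooth.
\end{theorem}

A simply laced root system has no plane of type $B_2$, so this contains
Peterson's criterion.

\begin{theorem}\label{identity}
If $P_w$ is palindromic and some vertex of $\Gamma$ has a broken pair, then
$e$ has a broken pair.
\end{theorem}

\section{Proofs of Main Theorems}

Every condition in Theorem \ref{main} implies that $P_w$ is palindromic; for
(i) this is Poincar\'e duality. We therefore assume throughout this section
that $P_w$ is palindromic. We begin by counting edges.

\begin{lemma}\label{regular}
Let $x\le w$. In the coordinate neighborhood of $x$, the only point of $X$ at
which all $z_\delta$ with $\delta\in\Phi_x$ vanish is $x$. Moreover,
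$|\Phi_x|=d$.
\end{lemma}

\begin{proof}
Let $p\ne x$ be a point of $X$ in this neighborhood. The roots $\delta$ with
$z_\delta(p)\ne0$ lie in an open half-space, and no two are proportional. So
some cocharacter $\lambda$ vanishes on one of them, say $\delta$, and is
positive on the others. Then $\lim_{c\to0}\lambda(c)p$ is a point of $X$ on the
axis $U_\delta x$, different from $x$. Thus this axis lies in $X$, and
$\delta\in\Phi_x$. This proves the first claim, which implies $|\Phi_x|\ge d$.

Counting edges by their upper ends, and using the symmetry of $P_w$, gives
$$\sum_{x\le w}|\Phi_x|=2\sum_{x\le w}\ell(x)=d\,P_w(1).$$
Hence $|\Phi_x|=d$ for every $x\le w$.
\end{proof}

\begin{lemma}\label{cosets}
Each $\Gamma_P(x)$ has just one vertex of its highest level $m$, and all its
vertices have degree $m$.
\end{lemma}

\begin{proof}
If there is one vertex of level $m$, all degrees are $m$. If there are two, the
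vertices of levels $m,m-2,\dots$ have degree $m$, and the others have degree
$m+1$. Call the latter \emph{excessive for} $P$.

Suppose some vertex is excessive for some plane. Take a maximal such vertex
$x$, excessive for $P_0$. It is not of highest level in $\Gamma_{P_0}(x)$, so
it has a neighbor $y=r_\A x>x$ there, and $y$ is excessive for no plane. For
each plane $P\ni\A$ we have $\Gamma_P(x)=\Gamma_P(y)$, and so
$|\Phi_x\cap P|\ge|\Phi_y\cap P|$, with strict inequality for $P_0$. These
planes partition $\Phi\setminus\{\pm\A\}$. Hence $|\Phi_x|>|\Phi_y|$, contrary
to Lemma \ref{regular}.
\end{proof}

\begin{lemma}\label{match}
Let $x<y=r_\A x\le w$, with $\A>0$. There is a bijection
$\delta\mapsto\delta'$ from $\Phi_x\setminus\{-\A\}$ to
$\Phi_y\setminus\{\A\}$ such that, modulo $\mr\A$,
$$\delta\equiv
\begin{cases}
\pm2\delta'&\text{if $\{\A,-\delta\}$ is a broken pair at $x$,}\\
\pm\delta'&\text{otherwise.}
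\end{cases}$$
\end{lemma}

\begin{proof}
We work in one plane $P\ni\A$ at a time. By Lemma \ref{cosets}, the two sets
have equally many elements in $P$. Unless $P$ has type $B_2$ and $\A$ is long,
all roots in $P$ other than $\pm\A$ agree up to sign modulo $\mr\A$, and any
bijection will do.

In the remaining case these roots are two long roots $\pm\B$, with $\B>0$, and
the short roots $(\pm\A\pm\B)/2$. Since $\A\perp\B$, we have $r_\B x<r_\B y$.
If both or neither of these elements are $\le w$, match long roots with long
roots and short with short. Otherwise $\{\A,\B\}$ is a broken pair at $x$, and
any bijection matches $-\B\in\Phi_x$ with a short root, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
The singular locus of $X$ is closed and $B$-stable, so it contains $e$ if it is
nonempty. It does not contain $w$. By descending along a reduced word for $w$,
it is enough to prove the following: \emph{if $x<y=xs\le w$, where $s$ is a
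simple reflection, and $X$ is smooth at $y$, then $X$ is smooth at $x$.}

Write $y=r_\A x$ with $\A>0$. Let $Q=B\cup BsB$, so that
$C=xQ/B\cong\mathbb P^1$ is the $T$-curve joining $x$ and $y$. Let $N$ be the
conjugate by $x$ of the unipotent radical of the parabolic subgroup opposite
to $Q$. Its set of roots is
$$\Delta=x\Phi^-\setminus\{-\A\}=y\Phi^-\setminus\{\A\},$$
and the action map identifies $N\times C$ with an open subset of $G/B$. Since
$-\A$ is a simple root of $x\Phi^-$, there is a cocharacter $\lambda$ that
vanishes on $\A$ and is positive on $\Delta$. It acts trivially on $C$, and it
grades $\mc[N]=\mc[z_\delta:\delta\in\Delta]$ by
$\deg z_\delta=\langle\delta,\lambda\rangle>0$.

The variety $X'=X\cap(N\times C)$ is irreducible, $\lambda$-stable and contains
$C$. Let $\pi:X'\to C$ be the projection. Each graded piece of
$\pi_*\cO_{X'}$ is coherent, being a quotient of the corresponding piece of
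$\mc[N]\otimes\cO_C$. It is torsion free, because $X'$ is integral and
dominates $C$. So it is a vector bundle on $C$. Consequently, the coordinate
rings $R_x$ and $R_y$ of the scheme-theoretic fibers of $\pi$ over $x$ and $y$
have the same Hilbert series. Both rings have dimension $d-1$.

As $X$ is smooth at $y$, the space $T_y(X)$ is spanned by the $d$ axes indexed
by $\Phi_y$. By the graded Nakayama lemma, $R_y$ is generated by the $d-1$
functions $z_\delta$ with $\delta\in\Phi_y\setminus\{\A\}$. It is therefore the
polynomial ring on them.

Let $S\subset R_x$ be the subring generated by the $d-1$ functions $z_\delta$
with $\delta\in\Phi_x\setminus\{-\A\}$. The fiber over $x$ is cut out by
$z_{-\A}=0$ in $X\cap NU_{-\A}x$, so by Lemma \ref{regular} these functions
have only the common zero $x$ on it. Thus $R_x$ is finite over $S$, and $S$ is
also a polynomial ring on its given generators. There is no broken pair at $x$,
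so Lemma \ref{match} shows that the generators of $S$ and of $R_y$ have the
same degrees; no signs appear, since all degrees are positive. Hence $S$, $R_y$
and $R_x$ have the same Hilbert series, and $S=R_x$.

The single equation $z_{-\A}=0$ therefore cuts out an affine space of dimension
$d-1$, as a scheme. It follows that $\dim T_x(X)\le d$, so $X$ is smooth at
$x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{identity}]
Let $y$ be minimal among the vertices with a broken pair, and suppose $y\ne e$.
Label a broken pair at $y$ as $\{\B,\gamma\}$ with $\gamma=\B+2\mu$, where
$\B,\mu$ are the simple roots of its plane $P_0$.

First, $y$ is the bottom $y_0$ of $W_{P_0}y$. If not, its only inversion in
$P_0$ is $\mu$, so $y=r_\mu y_0$. Then $r_\B y$ and $r_\gamma y$ are the two
elements of level two, and $r_\B r_\gamma y\not\le w$ has level three. By Lemma
\ref{cosets}, the highest vertex of $\Gamma_{P_0}(y)$ is the other element of
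level three, which is $r_\gamma y_0$. But then $\{\B,\gamma\}$ is a broken pair
at $y_0<y$. Thus no inversion of $y$ lies in $P_0$.

\smallskip\noindent
\emph{Step 1. Let $\A$ be any inversion of $y$, let $\delta\in\{\B,\gamma\}$,
and put $P=\spn(\A,\delta)$. Then all roots in $P$ are long, and $\Gamma_P(y)$
is a four-cycle with bottom $r_\A y$ and top $r_\delta y$.}

For a vertex $v$ of $\Gamma_P(y)$, put
$$h(v)=\sum_{\eta\in\Phi_v}\operatorname{dist}(\eta,P).$$
By Lemma \ref{match}, $h$ weakly decreases as we go up an edge of
$\Gamma_P(y)$. It can drop only if the root of the edge belongs to a broken
pair at the lower end. It does drop from $y$ to $r_\delta y$, because the other
member of $\{\B,\gamma\}$ is not in $P$.

Let $x_0<y$ be the bottom of $\Gamma_P(y)$. No vertex below $y$ has a broken
pair. Hence $h(y)=h(x_0)$, and $h(v)=h(x_0)$ for every neighbor $v$ of $x_0$,
that is, for every vertex of odd level. So $r_\delta y$ has even level, and $h$
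is strictly larger at each of its neighbors. Therefore every edge of
$\Gamma_P(y)$ at $r_\delta y$ goes down and has a long root. In type $B_2$,
each element of length two or four has a short inversion. So $P$ has type $A_2$
or $A_1\times A_1$, and $r_\delta y$ is the highest vertex, of level two. Its
two inversions in $P$ are long, and hence so is every root in $P$. This proves
Step 1.

\smallskip
In particular, $y$ has no short inversion. From now on, let $\A$ be a simple
root of $\Phi^+$ that is an inversion of $y$, and put $s=r_\A$ and $x=sy$.

\smallskip\noindent
\emph{Step 2. We have $(\A,\B)=(\A,\gamma)$.}

Otherwise the identity $(\A,\gamma)-(\A,\B)=2(\A,\mu)$ forces
$(\A,\gamma)=(\A,\mu)=-(\A,\B)=\pm1$. The positive long root $\eta=s\B$ then
satisfies $(\eta,\gamma)=1$, so
$$\zeta=\gamma-\eta=\mu+s\mu$$
is a long root. The roots $\mu$ and $s\mu$ are positive and short, so they are
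not inversions of $y$. Hence $\zeta$ is positive and is not an inversion of
$y$. If $\eta$ is an inversion of $y$, then $r_\eta y<y$. If it is not, $y$ is
the bottom of the coset $\langle r_\eta,r_\zeta\rangle y$ of type $A_2$, whose
top is $r_{\eta+\zeta}y=r_\gamma y\le w$. In either case $r_\eta y\le w$. So
$y$ has three edges, with roots $\A,\B,\eta$, in the plane $\spn(\A,\B)$. This
contradicts Step 1.

\smallskip\noindent
\emph{Step 3. Completing the square.}

Put $k=(\A,\B)=(\A,\gamma)$. By Step 1, $\A$ is a simple root in each of the
planes $\spn(\A,\B)$ and $\spn(\A,\gamma)$, and $x$ has no inversion in either
plane. Let $\B',\gamma'$ be their other simple roots. These are $\B,\gamma$ if
$k\le0$, and $s\B,s\gamma$ if $k=1$. Put $t=r_{\B'}$ and $u=r_{\gamma'}$. The
roots $\B',\A,\gamma'$ form a base of type $A_3$, or of type $A_1^3$ if $k=0$,
and $x$ is the bottom of $\langle s,t,u\rangle x$. So
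$$J=\{v\in\langle s,t,u\rangle\mid vx\le w\}$$
is closed downward in the Bruhat order of $\langle s,t,u\rangle$. By Step 1 it
contains $t$ and $u$, and if $k\ne0$ it contains only one of $su$ and $us$.
Now $\B',\gamma'$ are the positive long roots of a plane of type $B_2$, and $x$
has no broken pair. Hence $tu=ut\in J$.

Suppose $k\ge0$. That $\{\B,\gamma\}$ is broken at $y$ says that $st,su\in J$
and $sut\notin J$. In the coset $\langle s,u\rangle tx$, the vertex $tx$ has
the two neighbors $stx$ and $utx$. By Lemma \ref{cosets}, $stx$ also has a
second neighbor in this coset, so $sut\in J$ or $ust\in J$. The first is
excluded. The second is the same as the first if $k=0$. If $k=1$, it puts $us$
in $J$ along with $su$, which is also excluded.

For $k=-1$ the products are reversed. We have $ts,us\in J$ and $tus\notin J$.
Apply Lemma \ref{cosets} to $t\langle s,u\rangle x$, the coset through $tx$ for
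the plane $\spn(t\A,t\gamma)$. It gives $tus\in J$ or $tsu\in J$. The first is
excluded, and the second puts $su$ in $J$ along with $us$.

We have reached a contradiction for every $k$, so $y=e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii). The tangent cone at a smooth point is the tangent space.

(ii)$\Rightarrow$(iii). The space $\Theta(w)$ is $B$-stable and contains
$TE(X)$, which has dimension $d$ by Lemma \ref{regular}. So the two are equal.

(iii)$\Rightarrow$(iv). Suppose that $\gamma\in\Phi^-\setminus\Phi(w)$ is a
convex combination, with positive coefficients, of roots $\A_i\in\Phi(w)$. The
Cartan integers $\langle\A_i,\gamma^\vee\rangle$ are at most $2$ and have
weighted average $2$, so they all equal $2$. Hence each $\gamma-\A_i$ is a
root. These roots have weighted average zero, so one of them is positive. For
that $i$, we get $\fg_\gamma=[\fg_{\gamma-\A_i},\fg_{\A_i}]\subset TE(X)$, a
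contradiction.

(iv)$\Rightarrow$(i). If $X$ is singular, Theorems \ref{descent} and
\ref{identity} give a broken pair $\{\B,\B+2\mu\}$ at $e$, where $\B,\mu$ are
the simple roots of its plane $P$. By convexity, $-(\B+\mu)\in\Phi(w)$. Thus
$\Gamma_P(e)$ contains both elements of level three, namely $r_{\B+\mu}$ and
$r_{\B+2\mu}$. By Lemma \ref{cosets} it contains the longest element
$r_\B r_{\B+2\mu}$ of $W_P$. So the pair is not broken, a contradiction.
\end{proof}

\section{Two Examples}

In both examples $G$ has rank two, with long simple root $\B$ and short simple
root $\mu$. We look at the edge from $e$ to $r_\B$, and grade so that $-\B$ has
degree $0$ and $-\mu$ has degree $1$. The two varieties are the ones considered
in \cite[Section 5]{C}.

\medskip\noindent
{\bf Example 1.} This example shows what a broken pair does to the fibers of
$\pi$. In type $B_2$, take $w=r_\mu r_\B r_\mu$. Then $\{\B,\B+2\mu\}$ is
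broken at $e$. Near $e$, in suitable coordinates $a,b,c,z$ of degrees
$0,1,2,1$, the variety $X$ is the hypersurface $z^2=ac$ in $\mc^4$, and $\pi$
is the function $a$. A fiber with $a\ne0$ has coordinate ring $\mc[b,z]$,
whereas $R_e=\mc[b,c,z]/(z^2)$. Both rings have Hilbert series $(1-q)^{-2}$.
One degree has doubled, as in Lemma \ref{match}, so $S=\mc[b,c]$ is a proper
subring of $R_e$.

\medskip\noindent
{\bf Example 2.} This example shows where the restriction on $G$ is needed. In
type $G_2$, take $w=r_\mu r_\B r_\mu r_\B r_\mu$. Then $P_w$ is palindromic,
and $\Phi(w)$ contains every negative root except the lowest. So $TE(X)$ is
$B$-stable, and yet $X$ is singular \cite{C}. There is no plane of type $B_2$,
and hence no broken pair. However, the roots in $\Phi_e\setminus\{-\B\}$ have
degrees $1,1,2,3$, while those in $\Phi_{r_\B}\setminus\{\B\}$ have degrees
$1,1,3,3$. Thus Lemma \ref{match} fails in type $G_2$.

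\end{document}
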